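\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thm-restate}
\usepackage{microtype}
\usepackage[numbers]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=blue!60!black,linkcolor=blue!60!black,urlcolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Finiteness of the Number of Modes of a Gaussian Mixture:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Wang's theorem that a finite isotropic Gaussian mixture has only finitely many critical points, and hence only finitely many modes.
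The previous proofs rest on two substantial results, the real-analytic curve selection theorem and Ax's functional-transcendence theorem.
Ours uses neither, and needs only the argument principle and basic field theory.
An infinite critical set would make a certain Jacobian determinant vanish identically, whereas an average of this determinant over a torus equals one.

The same proof covers heteroscedastic mixtures. We also recall how the theorem implies that the nonparametric maximum likelihood estimator (NPMLE) has finite support.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let \(\varphi_d\) be the standard normal density on \(\R^d\). An isotropic Gaussian mixture with centers \(x_1,\ldots,x_n\in\R^d\) and weights \(w_1,\ldots,w_n>0\) is a function of the form
\begin{equation}
\label{eq:mixture}
F(\theta)=\sum_{i=1}^{n}w_i\varphi_d(\theta-x_i).
\end{equation}
A mixture whose components share any one covariance matrix takes this form in suitable linear coordinates. When the covariance matrices may differ, the mixture is called heteroscedastic; we return to that case in Section~\ref{sec:discussion}.

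Mean-shift clustering searches for the modes of such a function, and the atoms of a Gaussian NPMLE are located at the modes of another. Whether there could be infinitely many modes when \(d\geq2\) was settled only recently, by Wang \cite{wang2026}, using a theorem of Ax from functional transcendence.

\begin{question}
Can the finiteness of the number of modes be proved directly, by elementary means?
\end{question}

We show that it can, by giving such a proof of Wang's theorem in full.

\begin{restatable}[Wang \cite{wang2026}]{theorem}{maintheorem}
\label{thm:main}
Let \(d,n\geq1\), \(x_1,\ldots,x_n\in\R^d\) and \(w_1,\ldots,w_n>0\) be arbitrary, and let \(F\) be given by \eqref{eq:mixture}. Then
\[
\Crit(F)\coloneqq\{\theta\in\R^d:\nabla F(\theta)=0\}
\]
is a finite set. In particular, \(F\) has finitely many modes.
\end{restatable}

\subsection{Related Work}

On the line, \(n\) components produce at most \(n\) modes, but in higher dimensions they can produce more \cite{carreira2003,edelsbrunner2013}.
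Sharp bounds are known for two components \cite{rayRen2012} and for three homoscedastic components \cite{okahara2026}; see also \cite{okunoKabata2026}.
For general \(n\) and \(d\), Am\'endola, Engstr\"om, and Haase \cite{amendola2020} and Nguyen \cite{nguyen2026} bounded the number of modes on the assumption that it is finite.

Wang \cite{wang2026} removed this assumption for homoscedastic mixtures.
That proof obtains an arc of critical points from the curve selection theorem \cite{lojasiewicz1965}, and observes that along the arc the exponents \(x_i\cdot\theta\) are rational functions of their own exponentials. It then passes to a rationally independent subfamily of exponents and derives two conflicting bounds on a transcendence degree, one of them from Ax's theorem \cite{ax1971}.
Okuno \cite{okuno2026} and Am\'endola and Rodriguez \cite{amendolaRodriguez2026} extended the result to heteroscedastic mixtures by the same method.
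All three proofs quote both curve selection and Ax's theorem, and the decisive step is supplied by the latter.

We keep Wang's plan of restricting to a curve of critical points, together with Wang's observation about the exponents.
Our contribution is to replace the rest of the argument, including Ax's theorem, by one determinant computation (Lemma~\ref{lem:jacobian}).
The curve itself comes from a classical complex-analytic fact (Lemma~\ref{lem:disc}), which is easier than real curve selection and which we prove in full.

The ingredients of Lemma~\ref{lem:jacobian} are old. That a Jacobian determinant has no residue goes back to Jacobi \cite{jacobi1830}; see \cite{xin2005} for a modern account.
Residues also appear in Ax's proof. There one first uses Lie derivatives to find a constant-coefficient relation among the one-forms \(dy_i/y_i-dg_i\), where \(y_i=e^{g_i}\), and then studies that relation by residues (see \cite{pillay2026}).
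In effect, we take a single residue of a wedge product of these forms, so that no such relation has to be found. We do not know of an earlier use of this shortcut.

\subsection{Application}

Theorem~\ref{thm:main} verifies the hypothesis of isolated stationary points under which the Gaussian mean-shift algorithm is known to converge \cite{ghassabeh2015}. It also has the following consequence for the NPMLE. Both applications were pointed out in \cite{wang2026}, and neither now depends on Ax's theorem.

\begin{restatable}[Wang \cite{wang2026}]{theorem}{npmletheorem}
\label{thm:npmle}
For every dataset \(x_1,\ldots,x_n\in\R^d\), there is a mixture \(F\) of the form \eqref{eq:mixture} whose finite critical set contains the support of every NPMLE.
\end{restatable}

Section~\ref{sec:critical} proves the two lemmas and Theorem~\ref{thm:main}. Section~\ref{sec:npmle} deduces Theorem~\ref{thm:npmle}. Section~\ref{sec:discussion} treats unequal covariances and comments on the scope of the method.

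\section{Proof of Theorem~\ref{thm:main}}
\label{sec:critical}

\maintheorem*

\paragraph{Outline of the proof.}
If \(\Crit(F)\) is infinite, then the critical equation holds along a nonconstant holomorphic curve \(\eta\). It expresses the functions \(g_i=x_i\cdot\eta\) rationally in terms of \(y_i=e^{g_i}\).
To see why this is impossible, suppose first that a logarithm \(g=\log y\) were a rational function of the single variable \(y\). Then \(1-y\,dg/dy\) would vanish identically, although its mean over a circle centered at the origin is \(1\).
In general, we choose a maximal algebraically independent family \(y_1,\ldots,y_m\) and argue in the same way, with \(\det(\delta_{ij}-y_j\,\partial g_i/\partial y_j)\) in place of \(1-y\,dg/dy\) and a torus in place of the circle.

\subsection{Preliminaries on analytic sets}

The following lemma belongs to the standard local theory of analytic sets, and its proof is the usual projection argument; compare \cite[Chapter~1]{chirka1989}. We include the proof only to keep the paper self-contained. By a disc we mean an open disc in \(\C\).

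\begin{lemma}[Disc selection]
\label{lem:disc}
Let \(U\subseteq\C^d\) be open, and let \(S\subseteq U\) have an accumulation point in \(U\). Then there are a disc \(\Delta\) and a nonconstant holomorphic map \(\eta:\Delta\to U\) such that \(h\circ\eta\equiv0\) for every holomorphic function \(h\) on \(U\) that vanishes on \(S\).
\end{lemma}

\begin{proof}
We use induction on \(d\). After translating and shrinking, we may assume that \(U\) is a ball centered at the accumulation point \(0\). Let \(V\) be the vector space of holomorphic functions on \(U\) that vanish on \(S\). If \(V=0\), any nonconstant \(\eta\) will do. By the identity theorem, this covers \(d=1\).

Otherwise, take \(f\in V\setminus\{0\}\) and linear coordinates \((u,v)\in\C^{d-1}\times\C\) with \(f(0,\cdot)\not\equiv0\). Choose a small \(r>0\) such that \(f(0,v)\neq0\) for \(0<|v|\leq r\), and then a small ball \(B\) about \(0\in\C^{d-1}\) such that \(f\neq0\) on \(B\times\{|v|=r\}\).
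By the argument principle, \(f(u,\cdot)\) has the same number \(N\) of zeros \(v_1(u),\ldots,v_N(u)\) in \(|v|<r\) for all \(u\in B\), counted with multiplicity. For \(h\in V\), the power sums
\[
\sum_{\nu=1}^N h(u,v_\nu(u))^\ell=\frac1{2\pi\ii}\oint_{|v|=r}h^\ell\,\frac{\partial_vf}{f}\,dv,\qquad \ell\geq1,
\]
are holomorphic on \(B\). By Newton's identities, so is \(h^*(u)=\prod_{\nu}h(u,v_\nu(u))\).
Every \(h^*\) vanishes on the projection \(S'\subseteq B\) of \(S\cap(B\times\{|v|<r\})\). The set \(S'\) accumulates at \(0\), because \(S\) contains no point \((0,v)\) with \(0<|v|<r\). By induction, all the \(h^*\) vanish along one nonconstant holomorphic map \(\gamma:\Delta\to B\).

Pick \(t_0\in\Delta\) at which \(f(\gamma(t_0),\cdot)\) has the largest number of distinct zeros in \(|v|<r\), and surround these zeros by small disjoint circles. For \(t\) near \(t_0\), the circle around a zero of multiplicity \(\mu\) still encloses \(\mu\) zeros of \(f(\gamma(t),\cdot)\), and these coincide by maximality. Their common value is the integral \((2\pi\ii\mu)^{-1}\oint v\,(\partial_vf/f)\,dv\) over that circle, which is holomorphic in \(t\).
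So, after shrinking \(\Delta\) and labeling the zeros suitably, the nonconstant maps \(\eta_\nu(t)=(\gamma(t),v_\nu(\gamma(t)))\) are holomorphic.
For each \(h\in V\) we have \(\prod_\nu h\circ\eta_\nu=h^*\circ\gamma\equiv0\), so one factor vanishes identically. Thus \(V\) is the union of the \(N\) subspaces \(\{h\in V:h\circ\eta_\nu\equiv0\}\). A complex vector space is not a finite union of proper subspaces, so one of the \(\eta_\nu\) works for all \(h\).
\end{proof}

\subsection{Preliminaries on algebraic functions}

A derivation is an additive map \(D\) satisfying \(D(ab)=aDb+bDa\). We use one textbook fact about derivations \cite[Chapter~VIII, \S5]{lang2002}, which amounts to implicit differentiation of a minimal polynomial.

\begin{quote}
\textbf{Unique extension.} Let \(k\subseteq K\subseteq L\) be fields of characteristic zero, with \(K/k\) finite. Every derivation \(k\to k\) extends to a derivation \(K\to K\), and two derivations \(K\to L\) that agree on \(k\) are equal.
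\end{quote}

Let \(y_1,\ldots,y_m\) be algebraically independent over \(\C\), and let \(K\) be a finite extension of the rational function field \(k=\C(y_1,\ldots,y_m)\). The operators
\[
D_j=y_j\frac{\partial}{\partial y_j},\qquad j=1,\ldots,m,
\]
extend uniquely to derivations of \(K\). The extensions commute, since \(D_iD_j-D_jD_i\) is a derivation that vanishes on \(k\). The next lemma is the heart of the proof.

\begin{lemma}[Nonvanishing of a Jacobian]
\label{lem:jacobian}
For any \(g_1,\ldots,g_m\in K\),
\[
\det\bigl(\delta_{ij}-D_jg_i\bigr)_{1\leq i,j\leq m}\neq0 .
\]
\end{lemma}

\begin{proof}
Enlarging \(K\), we may assume that \(K/k\) is Galois. Call an element of the form \(\sum_jD_jh_j\), with \(h_j\in K\), a \emph{divergence}. We show that the determinant is \(1\) plus a divergence, and that \(1\) is not a divergence.

The determinant equals \(1\) plus a signed sum of the nonempty principal minors of the matrix \((D_jg_i)\). Each of these minors is a divergence. Indeed, if we number its rows and columns \(1,\ldots,s\), then
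\[
\det(D_jg_i)_{1\leq i,j\leq s}
=\sum_{\sigma\in\mathfrak S_s}\sgn(\sigma)\,D_{\sigma(1)}\Bigl(g_1\prod_{i=2}^sD_{\sigma(i)}g_i\Bigr).
\]
To check this, expand the right side by the Leibniz rule. The terms in which \(D_{\sigma(1)}\) falls on \(g_1\) give the minor. The terms containing \(D_{\sigma(1)}D_{\sigma(i)}g_i\) cancel in pairs when \(\sigma(1)\) and \(\sigma(i)\) are exchanged.

Now suppose that \(1=\sum_jD_jh_j\). For each \(\tau\) in the Galois group of \(K/k\), unique extension gives \(\tau D_j\tau^{-1}=D_j\). Averaging the equation over the Galois group therefore gives
\begin{equation}
\label{eq:rational}
1=\sum_{j=1}^m y_j\frac{\partial R_j}{\partial y_j},\qquad R_1,\ldots,R_m\in\C(y_1,\ldots,y_m).
\end{equation}
Let \(Q\) be a common denominator of the \(R_j\). Choose \(\lambda\in\R^m\) such that the monomials \(y^\alpha\) of \(Q\) have distinct weights \(\lambda\cdot\alpha\). For large \(T\), the monomial of largest weight dominates the sum of the others on the torus
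\[
y_j=T^{\lambda_j}e^{\ii\phi_j},\qquad \phi\in[0,2\pi]^m,
\]
so \(Q\) has no zero there. On this torus \(y_j\,\partial R_j/\partial y_j=-\ii\,\partial R_j/\partial\phi_j\), which has mean zero by periodicity. Averaging \eqref{eq:rational} over the torus gives \(1=0\), a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume that \(\Crit(F)\) is infinite.

\paragraph{Critical equation.}
Put \(b_i=w_ie^{-\lVert x_i\rVert^2/2}>0\) and \(M(\theta)=\sum_ib_ie^{x_i\cdot\theta}\), so that \(F=\varphi_dM\). Then \(\nabla F(\theta)=0\) if and only if
\begin{equation}
\label{eq:critical}
M(\theta)\,\theta=\sum_{i=1}^nb_ie^{x_i\cdot\theta}x_i .
\end{equation}
Every critical point is thus a convex combination of the centers. Being infinite and bounded, \(\Crit(F)\) has an accumulation point in \(\R^d\).

\paragraph{Restriction to a disc.}
Both sides of \eqref{eq:critical} are holomorphic on \(\C^d\), where \(x_i\cdot\theta\) means \(\sum_lx_{il}\theta_l\). Apply Lemma~\ref{lem:disc} to \(S=\Crit(F)\) and the open set \(U=\{\theta\in\C^d:M(\theta)\neq0\}\), which contains \(\R^d\). We obtain a nonconstant holomorphic map \(\eta:\Delta\to U\) along which \eqref{eq:critical} holds. With \(g_i=x_i\cdot\eta\) and \(y_i=e^{g_i}\), this says
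\begin{equation}
\label{eq:eta}
\eta=\frac{\sum_ib_iy_ix_i}{\sum_ib_iy_i}.
\end{equation}
Hence some \(y_i\) is nonconstant, and every \(g_i\) lies in the subfield \(K=\C(y_1,\ldots,y_n)\) of the field \(L\) of meromorphic functions on \(\Delta\).

\paragraph{Contradiction.}
Renumber so that \(y_1,\ldots,y_m\) is a maximal subfamily of the \(y_i\) that is algebraically independent over \(\C\). Since some \(y_i\) is nonconstant, \(m\geq1\). The field \(K\) is a finite extension of \(k=\C(y_1,\ldots,y_m)\), so it carries the derivations \(D_1,\ldots,D_m\) defined above.
Write a prime for differentiation on \(\Delta\). Since \(y_j'=g_j'y_j\), the chain rule gives
\[
f'=\sum_{j=1}^m(D_jf)\,g_j'
\]
for all \(f\in k\). Both sides define derivations \(K\to L\), so by unique extension the identity holds for all \(f\in K\). Taking \(f=g_i\) yields
\[
\sum_{j=1}^m\bigl(\delta_{ij}-D_jg_i\bigr)\,g_j'=0,\qquad i=1,\ldots,m.
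\]
By Lemma~\ref{lem:jacobian}, the matrix of this linear system is invertible. Therefore \(g_1'=\cdots=g_m'=0\), and \(y_1,\ldots,y_m\) are constant. This contradicts their algebraic independence.

Thus \(\Crit(F)\) is finite. Every mode is a critical point, so there are finitely many modes. \qed

\section{Application: finite support of the NPMLE}
\label{sec:npmle}

For a probability measure \(\pi\) on \(\R^d\), let \(p_\pi(x)=\int\varphi_d(x-\theta)\,\pi(d\theta)\). Given observations \(x_1,\ldots,x_n\), an NPMLE is a probability measure that maximizes
\[
\ell_n(\pi)=\frac1n\sum_{i=1}^n\log p_\pi(x_i).
\]
A maximizer exists by the work of Lindsay \cite{lindsay1983}. The deduction below follows \cite{wang2026} and uses Lindsay's first-order optimality condition.

\npmletheorem*

\begin{proof}
Fix one NPMLE \(\pi_0\), and consider the mixture
\[
F(\theta)=\frac1n\sum_{i=1}^n\frac{\varphi_d(\theta-x_i)}{p_{\pi_0}(x_i)} .
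\]
The right derivative of \(\ell_n((1-\varepsilon)\pi_0+\varepsilon\delta_\theta)\) at \(\varepsilon=0\) is \(F(\theta)-1\), so \(F\leq1\) everywhere. If \(\widehat\pi\) is any NPMLE, the inequality \(\log a\leq a-1\) gives
\[
0=\ell_n(\widehat\pi)-\ell_n(\pi_0)
\leq\frac1n\sum_{i=1}^n\frac{p_{\widehat\pi}(x_i)}{p_{\pi_0}(x_i)}-1
=\int(F-1)\,d\widehat\pi .
\]
So \(\widehat\pi\) is concentrated on \(\{F=1\}\). Points of this set maximize \(F\) and hence lie in \(\Crit(F)\), which is finite by Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The last step in the proof of Theorem~\ref{thm:main} does not involve Gaussians. It shows that if \(g_1,\ldots,g_n\) are holomorphic on a disc and all lie in \(\C(e^{g_1},\ldots,e^{g_n})\), then they are all constant. This statement is a special case of Ax's theorem, and it is the only case that Theorem~\ref{thm:main} requires. We do not reprove Ax's theorem in general.

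\paragraph{Heteroscedastic mixtures.}
The same proof gives the Gaussian finiteness theorem of \cite{okuno2026,amendolaRodriguez2026}. Let \(F=\sum_ib_ie^{q_i}\), where \(b_i>0\), the matrices \(A_i\) are positive definite, and \(q_i(\theta)=-\frac12(\theta-x_i)^\top A_i(\theta-x_i)\). The critical equation becomes
\[
A(\theta)\,\theta=\sum_ib_ie^{q_i(\theta)}A_ix_i,\qquad\text{where}\quad A(\theta)=\sum_ib_ie^{q_i(\theta)}A_i .
\]
As Ray and Lindsay observed \cite{rayLindsay2005}, its real solutions lie in the image of the probability simplex under the continuous map \(p\mapsto(\sum_ip_iA_i)^{-1}\sum_ip_iA_ix_i\), so they form a bounded set. If there are infinitely many, apply Lemma~\ref{lem:disc} with \(U=\{\det A\neq0\}\supseteq\R^d\), and put \(g_i=q_i\circ\eta\). By Cramer's rule, the coordinates of \(\eta\) are rational functions of the \(e^{g_i}\), and hence so are the \(g_i\). The \(g_i\) are therefore constant, and then so is \(\eta\), a contradiction.

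\paragraph{Signed weights.}
Positivity of the weights in \eqref{eq:mixture} was used only to bound the critical set and to keep \(M\) from vanishing. For arbitrary real weights, the proof still shows that every critical point with \(F\neq0\) is isolated. The restriction is necessary: when \(d\geq2\), the signed mixture \(\varphi_d(\theta)(e^{\theta_1}-1)^2\) is critical on the whole hyperplane \(\theta_1=0\).

\paragraph{Counting modes.}
Like the earlier proofs, ours is qualitative. It makes the bounds of \cite{amendola2020,nguyen2026} unconditional but does not improve them.

\end{document}
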